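\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\def\op{{\rm op}}
\def\Tr{{\rm Tr}}
\def\Ent{{\rm Ent}}
\def\Hus{{\mathcal H}}
\def\hh{{\mathfrak h}}
\def\U{{\mathcal U}}

\begin{document}

\title[Decoherence and rough potentials]{Decoherence and the semiclassical limit for conical and rougher potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a conical potential, the initial Wigner measure does not determine the semiclassical limit of the Schr\"odinger equation. We show that a vanishing amount of decoherence restores classical dynamics, and we find how much is needed. Let the potential have H\"older--Zygmund regularity $s\in(\frac23,2)$, in any dimension. For arbitrary initial states with bounded second moments, the Lindblad evolution with momentum diffusion $\gamma$ stays close in trace norm to the classical Langevin evolution as soon as $\gamma\gg\eps^{(3s-2)/(s+2)}|\log\eps|$. For Lipschitz potentials the threshold is $\eps^{1/3}$, and the approximation lasts for exponentially long times. This gives a selection principle for the classical limit. The exponent is optimal, and for $s<\frac23$ even a fixed amount of noise fails to select a limit.
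\end{abstract}

\maketitle

\section{Introduction}

\subsection{Initial considerations}
A classical particle of unit mass in a potential $V$ on $\R^d$ obeys $\dot x=\xi$, $\dot\xi=-\nabla V(x)$. Its quantum counterpart is a density operator $\rho$ on $L^2(\R^d)$, evolving under
\[
\hat H=-\frac{\eps^2}{2}\Delta+V,\qquad 0<\eps\leqslant1 .
\]
The limits of the Wigner functions of $\rho$ as $\eps\to0$ are the \emph{Wigner measures}. When $\nabla V$ is Lipschitz, they are transported by the classical flow \cite{LP}.

For rougher potentials the quantum evolution remains well defined, while classical trajectories may split or cease to make sense. The model case is that of the conical potentials $V=V_S+|g|F$, with $V_S,g,F$ smooth, which describe crossings of molecular energy surfaces. Fermanian Kammerer, G\'erard and Lasser \cite{FGL} proved that Wigner measures follow the flow as long as they avoid the points where the velocity is tangent to $\{g=0\}$. Chabu \cite{Ch} studied those points, and asked whether quantum mechanics selects one of the classical continuations. For $V=-|x|$ he found two families of solutions that have the same Wigner measure for $t\leqslant0$ and then leave the origin in opposite directions. Related examples appear in \cite{LP,AP}. The general positive results of \cite{AFFGP} require a $BV$ force and an average over the initial data, so they do not apply to an individual particle that meets the singularity.

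\subsection{Statement of the problem}
These examples concern a perfectly isolated system. The standard model of a particle weakly monitored by its environment \cite{JZ,ZP} is the Lindblad equation
\begin{equation}\label{eq:lindblad}
\partial_t\rho_t=-\frac i\eps[\hat H,\rho_t]-\frac{\gamma}{\eps^2}\sum_{j=1}^d[x_j,[x_j,\rho_t]],
\end{equation}
where $\gamma>0$ may tend to $0$ with $\eps$. Its formal classical limit is the Langevin equation
\begin{equation}\label{eq:langevin}
dX=\Xi\,dt,\qquad d\Xi=-\nabla V(X)\,dt+\sqrt{2\gamma}\,dB ,
\end{equation}
with $B$ a standard Brownian motion.

The closest earlier work concerns smooth Hamiltonians. Hern\'andez, Ranard and Riedel \cite{HRR} proved that diffusion of strength $\gg\eps^{4/3}$, in both position and momentum, keeps the two evolutions close, with an error linear in time. This was developed by Galkowski and Zworski \cite{GZ} and Li \cite{Li}, and by Smith \cite{Sm} for degenerate diffusions such as \eqref{eq:lindblad}. These results use bounds on at least three derivatives of the Hamiltonian, so the classical flow is already well posed without noise.

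We only assume that $V$ is real and continuous and that, for some $0<s<2$, $L\geqslant1$ and $K\geqslant0$,
\begin{equation}\label{eq:class}
|V(x+h)+V(x-h)-2V(x)|\leqslant L|h|^s+K|h|^2\quad(x,h\in\R^d),\qquad \sup_{|x|\leqslant1}|V|\leqslant L .
\end{equation}
This includes H\"older potentials ($s<1$), Lipschitz potentials ($s=1$) and potentials with H\"older gradient ($s>1$), with $K=0$. The term in $K$ allows one to add any potential with bounded Hessian. In particular, $V_S+|g|F$ is covered with $s=1$ when $\nabla^2V_S$ is bounded and $|g|F$ is Lipschitz. Unless stated otherwise, $C$ and the constants in $\lesssim$ depend only on $d,s,L,K$.

The length, momentum and time on which a singularity $|x|^s$ acts quantum mechanically are
\begin{equation}\label{eq:scales}
\ell=\eps^{\frac2{s+2}},\qquad \sigma=\eps^{\frac s{s+2}},\qquad \tau=\eps^{\frac{2-s}{s+2}},
\end{equation}
and the corresponding diffusion coefficient is
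\[
\frac{\sigma^2}{\tau}=\eps^\kappa,\qquad \kappa=\frac{3s-2}{s+2}.
\]
For $z=(q,p)$, let $g_z(x)=(\pi\ell^2)^{-d/4}\exp(-|x-q|^2/2\ell^2+ip\cdot x/\eps)$. We pass between density operators and probability densities by
\[
\Hus\rho(z)=(2\pi\eps)^{-d}\langle g_z,\rho g_z\rangle,\qquad \op(f)=\int f(z)\,|g_z\rangle\langle g_z|\,dz .
\]
Since $\ell,\sigma\to0$, the Husimi functions $\Hus\rho$ have the Wigner measures as their limits. We write $\|\cdot\|_1$ for the trace norm, the $L^1$ norm and the total variation norm. Both $\Hus$ and $\op$ are contractions for these norms.

We address three questions.

\subsection{First question: the dynamics}
For $s<1$ the force is only a distribution, so we first say what \eqref{eq:langevin} means. Set $V_r=e^{r^2\Delta/2}V$, and let $P_t^\delta(z,\cdot)$ be the transition probability of \eqref{eq:langevin} with potential $V_\delta$.

\begin{proposition}\label{prop:classical}
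Let $s>\frac23$ and $\gamma,t>0$. As $\delta\to0$, $P^\delta_t(z,\cdot)$ converges in total variation, locally uniformly in $z$, to a probability density $P_t(z,\cdot)$ that depends continuously on $z$ in $L^1$. The $P_t$ form a Markov semigroup. If $\nabla V$ is a function of at most linear growth, this is the semigroup of the unique weak solution of \eqref{eq:langevin}.
\end{proposition}

Kinetic equations with distributional drifts are studied by other methods in \cite{HZZZ,HRZ}. We include the proposition because it follows from our estimates and is needed to state the main result. We write $P_t\mu=\int P_t(z,\cdot)\,\mu(dz)$.

\begin{theorem}\label{th:main}
Let $V$ satisfy \eqref{eq:class} with $\frac23<s<2$, and let $\gamma>0$. Let $\rho_0$ be any density operator with $m_0=\Tr\,\rho_0(|x|^2-\eps^2\Delta)<\infty$, let $\rho_t$ solve \eqref{eq:lindblad}, and put $f_t=P_t\Hus\rho_0$. Then, for all $t\geqslant\tau$,
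\begin{equation}\label{eq:main}
\|\rho_t-\op(f_t)\|_1+\|\Hus\rho_t-f_t\|_1\leqslant C\left(\frac{\eps^\kappa}{\gamma}\,\Lambda\right)^{1/4},
\end{equation}
where
\begin{equation}\label{eq:Lambda}
\Lambda=\log\left(2+\eps^{-1}+\gamma+t+m_0\right)+\sqrt K\,t .
\end{equation}
\end{theorem}

\begin{remark}
For Lipschitz potentials, conical or not, $\kappa=\frac13$. Nothing is assumed about the singular set or the classical trajectories. The initial state may be pure, and may sit on a singularity.
\end{remark}

\begin{remark}
Let $K=0$, let $m_0$ be bounded and let $\gamma=\eps^{\kappa-a}$ with $0<a\leqslant\kappa$. Then the error tends to $0$ uniformly for $\tau\leqslant t\leqslant\exp(\eps^{-b})$, for every $b<a$. The logarithmic growth in time matters even for $t=1$. Noise dominates a Lipschitz force only during times of order $\gamma$, and adding up the errors of $1/\gamma$ such periods would miss the sharp exponent.
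\end{remark}

The proof bounds the discrepancy between the two evolutions by the entropy they produce, which is $O(\Lambda)$. To do so we compare the \emph{square roots} of $\rho_t$ and $f_t$. The Hamiltonian parts of the equations act linearly on these roots, and the noise can only increase their overlap.

Several ingredients are borrowed. The comparison with a mixture of Gaussians is from \cite{HRR}. We use Lieb's concavity theorem \cite{Lieb}, and a de Bruijn inequality for the skew information of \cite{WY}; see \cite{KS} for the quantum de Bruijn identity and \cite{FHM} for the use of Fisher information against singular forces. Obtaining regularity in $x$ from transport and regularity in $\xi$ is H\"ormander's commutator idea \cite{Ho}.

\subsection{Second question: selection}
For any fixed amount of noise, the Wigner measure determines its own future.

\begin{theorem}\label{th:selection}
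Let $s>\frac23$ and fix $\gamma>0$. If the Wigner measure of $\rho_0^\eps$ is a probability measure $\mu_0$, then $\|\Hus\rho^\eps_t-P_t\mu_0\|_1\to0$ for every $t>0$.
\end{theorem}

The noise may also vanish with $\eps$. The limit is then a zero-noise limit, in the sense introduced for ordinary differential equations in \cite{BB}. For the potential in Chabu's example it can be computed.

\begin{theorem}\label{th:example}
Let $d=1$ and $V=-|x|$. Suppose that $\gamma\to0$ with $\gamma\gg\eps^{1/3}|\log\eps|$, and that $\Tr\,\rho_0^\eps x^2=o(\gamma^4)$ and $\Tr\,\rho_0^\eps(-\eps^2\partial_x^2)=o(\gamma^2)$. Then the Wigner measure at any time $t>0$ is
\[
\tfrac12\,\delta_{(t^2/2,\,t)}+\tfrac12\,\delta_{(-t^2/2,\,-t)} .
\]
\end{theorem}

Thus the particle does not wait at the singularity, and takes each side with probability $\frac12$. The two families of \cite[\S1.5]{Ch} have width $\sqrt\eps$ and momentum $O(\eps^\beta)$, with $0<\beta<\frac1{10}$. Both satisfy the hypotheses when $\eps^\beta\ll\gamma\ll1$, and so acquire the same limit.

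\subsection{Third question: the necessary noise}
Neither the exponent $\kappa$ nor the regularity threshold $\frac23$ can be improved. Let $d=1$ and $V=-|x|^s$, which satisfies \eqref{eq:class} with $K=0$. The trajectory that leaves the origin to the right at time $0$ with zero energy is
\[
X(t)=\left(\frac{(2-s)t}{\sqrt2}\right)^{\alpha},\qquad\alpha=\frac2{2-s}.
\]

\begin{theorem}\label{th:sharp}
For each $0<s<2$ there is a unit vector $\psi\in L^2(\R)$ with the following properties. Let $\rho^\pm_t$ solve \eqref{eq:lindblad} starting from the pure states $\ell^{-1/2}\psi(\pm x/\ell)$, which both have Wigner measure $\delta_{(0,0)}$. Let $p^\eps(t)$ be the probability of $\{\pm x\geqslant X(t)/4\}$ in the state $\rho^\pm_t$; by symmetry it is the same for both signs.
\begin{enumerate}
\item If $s>\frac23$ and $\gamma=o(\eps^\kappa)$, then $p^\eps(t)\to1$ for every $t>0$. Moreover, there is $c>0$ such that, for every family $Q^\eps$ of Markov kernels on $\R^2$,
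\[
\liminf_{\eps\to0}\ \max_\pm\ \|\Hus\rho_t^\pm-Q^\eps\Hus\rho_0^\pm\|_1\geqslant c .
\]
\item If $s<\frac23$ and $\gamma>0$ is fixed, then $\liminf_{\eps\to0}p^\eps(t)\geqslant\frac34$ for all small $t>0$.
\end{enumerate}
\end{theorem}

By (1), below the threshold no classical dynamics at all, started from the Husimi function, reproduces the quantum evolution. The lower bound persists, with a smaller $c$, if $\psi$ is replaced by a close enough function in $C_0^\infty$. By (2), Theorem \ref{th:selection} has no analogue for $s<\frac23$. We leave open the endpoint $s=\frac23$ and the window $\eps^\kappa\lesssim\gamma\lesssim\eps^\kappa|\log\eps|$.

\subsection{Structure of the article}
Section \ref{sec:prelim} puts the quantum and classical equations in a common form and proves the entropy bound. Section \ref{sec:escape} constructs the state of Theorem \ref{th:sharp}. Section \ref{sec:correspondence} proves Proposition \ref{prop:classical} and Theorem \ref{th:main}. Section \ref{sec:applications} deduces Theorems \ref{th:selection} and \ref{th:example}.

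\section{Preliminaries}\label{sec:prelim}

\subsection{Mollification and reduced units}
The Gaussian and its Hessian are even, and the latter has zero integral. Hence \eqref{eq:class} gives
\begin{equation}\label{eq:moll}
\|V-V_r\|_\infty\lesssim r^s+Kr^2,\qquad\|\nabla^2V_r\|_\infty\lesssim r^{s-2}+K\qquad(r>0).
\end{equation}
Taking $h=x$ in \eqref{eq:class} and iterating also gives $|V(x)|\lesssim1+|x|^2$. We call a potential \emph{regular} if it satisfies \eqref{eq:class} and is smooth with bounded derivatives of all orders $\geqslant2$. For $0<\delta\leqslant1$, $V_\delta$ is regular and satisfies \eqref{eq:class} with constants independent of $\delta$.

Unless physical units are specified, from now on we measure $x,\xi,t,V$ in the \emph{reduced units} $\ell,\sigma,\tau,\sigma^2$. Then $\eps$ becomes $1$, the diffusion coefficient becomes
\[
\Gamma=\gamma\eps^{-\kappa},
\]
and, since $\sigma^2=\ell^s$ and $\ell\leqslant1$,
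\begin{equation}\label{eq:hess}
\|\nabla^2V_r\|_\infty\lesssim r^{s-2}\qquad(0<r\leqslant2).
\end{equation}

\subsection{States and their roots}
A \emph{state} is either a density operator $\rho$ (type $\theta=1$) or a probability density $f$ on $\R^{2d}$ (type $\theta=0$). Its \emph{root} is the unit vector of $\hh=L^2(\R^d_x\times\R^d_y)$ given by
\[
A(x,y)=\sqrt\rho\left(x+\frac y2,x-\frac y2\right)\quad\text{or}\quad a(x,y)=(2\pi)^{-d/2}\int e^{i\xi\cdot y}\sqrt{f(x,\xi)}\,d\xi .
\]
When the type is unspecified we write $\rho$ and $A$. We denote the norm of $\hh$ by $\|\cdot\|$. For both types, the translation of a state by $z=(q,p)$, denoted $T_z$, acts on its root by
\[
T_zA(x,y)=e^{ip\cdot y}A(x-q,y).
\]
Put $|A|_1^2=\|yA\|^2+\|\nabla_xA\|^2$, and let $\hh^1$ be the space where this is finite. Up to a dimensional factor, $|A|_1$ is the best constant in $\|T_zA-A\|\leqslant C|z|$. The root of a quantum state with finite second moments lies in $\hh^1$, since $yA$ and $\nabla_xA$ represent the commutators of $\sqrt\rho$ with position and momentum.

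Let $G=e^{-|y|^2/4}e^{\Delta_x/4}$. This is a self-adjoint contraction of $\hh$ that commutes with every $T_z$. Computing the kernel of $|g_z\rangle\langle g_z|$ shows that $Ga$ represents the operator $(2\pi)^{-d/2}\op(\sqrt f)$. Therefore
\begin{equation}\label{eq:overlap}
\langle A,Ga\rangle=(2\pi)^{-d/2}\int\langle g_z,\sqrt\rho\,g_z\rangle\sqrt{f(z)}\,dz .
\end{equation}
We call $\langle A,A'\rangle$ (for states of the same type) and $\langle A,Ga\rangle$ (for a quantum and a classical state) the \emph{overlap} of the two states.

\begin{lemma}\label{lem:roots}
\begin{enumerate}
\item The overlap is a jointly concave function of the two states, homogeneous of degree one.
\item For states of the same type, $\|A-A'\|^2\leqslant\|\rho-\rho'\|_1\leqslant2\|A-A'\|$.
\item For a quantum state $\rho$ and a bounded classical state $f$,
\[
\|\rho-\op(f)\|_1+\|\Hus\rho-f\|_1\lesssim(1-\langle A,Ga\rangle)^{1/2}.
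\]
If $\rho=\op(f)$, then $1-\langle A,Ga\rangle\leqslant|a|_1^2$.
\item The average of the translates of a state under a centred Gaussian of covariance $M^2I$ has a root with $|A|_1\lesssim1/M$. The root of a Husimi function has $|a|_1\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For two quantum states this is Lieb's theorem \cite{Lieb}: $(\rho,\rho')\mapsto\Tr\sqrt\rho\sqrt{\rho'}$ is jointly concave. For two classical states it is elementary. In the mixed case use \eqref{eq:overlap}. The map $(\rho,c)\mapsto\sqrt c\sqrt\rho=c\sqrt{\rho/c}$ is jointly concave with operator values, because the square root is operator concave.

(2) The first inequality is that of Powers and St\o rmer \cite{PS}. The second follows from $\rho-\rho'=(\sqrt\rho-\sqrt{\rho'})\sqrt\rho+\sqrt{\rho'}(\sqrt\rho-\sqrt{\rho'})$.

(3) Since $\langle g_z,\sqrt\rho\,g_z\rangle\leqslant\langle g_z,\rho g_z\rangle^{1/2}$, \eqref{eq:overlap} is at most the overlap of $\Hus\rho$ and $f$. The map $(2\pi)^{-d}\op$ is positive and unital. Kadison's inequality and the monotonicity of the square root thus give
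\[
0\leqslant(2\pi)^{-d/2}\op(\sqrt f)\leqslant\sqrt{\op(f)} .
\]
Hence \eqref{eq:overlap} is also at most the overlap of $\rho$ and $\op(f)$, and (2) yields the first claim. If $\rho=\op(f)$, the same operator inequality gives $\langle A,Ga\rangle\geqslant\|Ga\|^2\geqslant1-|a|_1^2$.

(4) Let $n$ be the Gaussian density. By (1), $\langle T_hA,A\rangle\geqslant\int\sqrt{n(z)n(z-h)}\,dz=e^{-|h|^2/8M^2}$, which proves the first claim. For the second, write $\sqrt{\Hus\rho(z)}=(2\pi)^{-d/2}\|\sqrt\rho\,\hat T_zg_0\|$, with $\hat T_z$ the Weyl translation. Use the triangle inequality and the identity $\int\|\sqrt\rho\,\hat T_z\phi\|^2dz=(2\pi)^d\|\phi\|^2$. They give $\|T_ha-a\|\leqslant\|\hat T_{-h}g_0-g_0\|\lesssim|h|$.
\end{proof}

\subsection{Random flows}
For a potential $U$ define the multiplier
\[
[U]_\theta(x,y)=\int_{-1/2}^{1/2}y\cdot\nabla U(x+\theta uy)\,du .
\]
Thus $[U]_1=U(x+\frac y2)-U(x-\frac y2)$, $[U]_0=y\cdot\nabla U(x)$, and $|[U]_\theta|\leqslant{\rm Lip}(U)|y|$. Without noise, the root of a solution of either type solves
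\begin{equation}\label{eq:ham}
i\partial_tA=\left(-\nabla_x\cdot\nabla_y+[V]_\theta\right)A .
\end{equation}
Direct differentiation gives the following \emph{covariance rule}. If $A_t$ solves \eqref{eq:ham}, then $T_{(q(t),\dot q(t))}A_t$ solves \eqref{eq:ham} with the potential $V(x-q(t))-\ddot q(t)\cdot x$.

Let $V$ be regular, and put $b=\sqrt{2\Gamma}B$ and $\zeta(t)=(\int_0^tb,b(t))$. Let $\mathcal V(t,t')$ be the unitary propagator of \eqref{eq:ham} for the potential $V(x+\int_0^tb)$, and set
\[
\U(t,t')=T_{\zeta(t)}\mathcal V(t,t')T_{\zeta(t')}^{-1}.
\]
This is the evolution under the additional random force $\dot b$. It is a unitary conjugation if $\theta=1$, and composition with a volume-preserving flow if $\theta=0$. So it acts on states, preserves their entropy, and commutes with taking roots. By It\^o's formula, the solutions of \eqref{eq:lindblad} and the laws of \eqref{eq:langevin} satisfy
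\begin{equation}\label{eq:unravel}
\rho_t=\E\,\U(t,t')\rho_{t'}\qquad(t'\leqslant t).
\end{equation}
In particular both evolutions are contractions for $\|\cdot\|_1$. For a general $V$, the difference $V-V_\delta$ is bounded and tends to $0$ uniformly. The solution of \eqref{eq:lindblad} is therefore well defined, and it is the trace norm limit of the solutions for $V_\delta$.

Commuting $y$ and $\nabla_x$ with \eqref{eq:ham} gives $|\U(t,t')A|_1\leqslant e^{c(t-t')}|A|_1$ for every path, where $c$ depends on $\|\nabla^2V\|_\infty$. By \eqref{eq:unravel} and concavity,
\[
\|T_hA_t-A_t\|^2\leqslant\E\|T_h\U(t,0)A_0-\U(t,0)A_0\|^2 .
\]
So if $A_0\in\hh^1$, the root $A_t$ of the solution is locally bounded in $\hh^1$. It is continuous in $\hh$ by Lemma \ref{lem:roots}(2). These facts are only used qualitatively.

\subsection{The entropy bound}
Our estimates are expressed through the integrated Fisher information in momentum,
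\[
J=\int_0^T\|yA_t\|^2\,dt .
\]

\begin{lemma}\label{lem:entropy}
Let $V$ be regular. Consider a solution of either type whose initial state has second moment $m_0$ in physical units. In the classical case, suppose that the initial density is $\lesssim1$ in reduced units. Then $J\lesssim\Lambda/\Gamma$, where $\Lambda$ is given by \eqref{eq:Lambda} at the physical time $t=\tau T$.
\end{lemma}

\begin{proof}
We first bound the second moment $m$ at time $t$, working in physical units. Brackets denote expectations, and $p$ is the momentum. Let $r=(1+t)^{2/(2-s)}$, $W=V-V_r$ and $\omega^2=C(r^{s-2}+K)\geqslant\|\nabla^2V_r\|_\infty$. The function
\[
E=\left\langle\tfrac12|p|^2+W+\tfrac12\omega^2|x|^2\right\rangle+\|W\|_\infty+\omega^{-2}|\nabla V_r(0)|^2
\]
satisfies
\[
\dot E=-{\rm Re}\langle p\cdot\nabla V_r\rangle+\omega^2{\rm Re}\langle x\cdot p\rangle+d\gamma\lesssim\omega E+\gamma .
\]
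We have $\omega t\lesssim1+\sqrt Kt$, and $\omega^{-1}$, $\|W\|_\infty$, $|\nabla V_r(0)|$ are polynomially bounded in $t$. Gronwall's lemma gives $\log(2+m)\lesssim\Lambda$.

Return to reduced units, in which the second moment is at most $m/\eps^2$. Let $\Ent$ denote $-\Tr\rho\log\rho$ or $-\int f\log f$. The Gibbs variational principle for the harmonic oscillator gives $\Ent(\rho_T)\lesssim\Lambda$, while $\Ent(\rho_0)\geqslant-C$.

The relative entropy of two states is at least the squared distance of their roots. This follows from $u\log(u/v)\geqslant2(u-\sqrt{uv})$, applied in the quantum case to pairs of eigenvalues. For $t'<t''$, \eqref{eq:unravel} shows that the increase of entropy is the mean relative entropy of $\U(t'',t')\rho_{t'}$ with respect to $\rho_{t''}$. Hence
\[
\Ent(\rho_{t''})-\Ent(\rho_{t'})\geqslant\E\|\U(t'',t')A_{t'}-A_{t''}\|^2\geqslant1-\|Z_{t''}\|^2,
\]
where $Z_t=\E\,\U(t,t')A_{t'}$. The function $Z$ solves \eqref{eq:ham} with the additional damping $-\Gamma|y|^2Z$ in $\partial_tZ$. The last expression is therefore at least $2\Gamma\int_{t'}^{t''}\|yZ_t\|^2dt$. Sum over a partition of $[0,T]$ and let its mesh tend to $0$. Then $Z_t\to A_t$ in $\hh$, and lower semicontinuity with Fatou's lemma gives $2\Gamma J\leqslant\Ent(\rho_T)-\Ent(\rho_0)$.
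\end{proof}

\section{Leaving the singularity under weak noise}\label{sec:escape}

In this section $d=1$ and $V=-|x|^s$. Both $V$ and $X$ keep the same expressions in reduced units. We use self-similar variables, as is usual in the study of dispersion (see for instance \cite{DR}).

\subsection{An escape estimate}
For $t\geqslant1$ and $p=-i\partial_x$, put
\[
Y=\frac{x}{X(t)},\qquad\Pi=\frac{tp-\alpha x}{X(t)},\qquad[Y,\Pi]=i\hbar(t),\quad\hbar(t)=\frac t{X(t)^2}.
\]
Here $\hbar$ is a constant times $t^{-\beta}$, with $\beta=2\alpha-1>0$. Let a prime on an observable or an expectation denote $t\,d/dt$. Without noise, the Heisenberg equations read $Y'=\Pi$ and $\Pi'=-\partial U(Y)-\beta\Pi$, where $\partial U$ is the derivative of the double well
\[
U(v)=\alpha(\alpha-1)\left(\frac{v^2-1}2-\frac{|v|^s-1}s\right)\geqslant0 .
\]
Set $\mathcal E=\langle\frac12\Pi^2+U(Y)\rangle$. Choose smooth functions $\chi,\chi_1$ with values in $[0,1]$, such that $\chi_1=0$ on $(-\infty,\frac18]$, $\chi_1=1$ on $[\frac14,\infty)$, $\chi=0$ on $(-\infty,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$. Put
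\[
k(v)=\chi_1(v)^2(1-v),\qquad w(v)=\chi_1(v)^2(1-v)^2 .
\]
On $[\frac18,\infty)$, both $U$ and $(v-1)\partial U$ are comparable to $(v-1)^2$. Consequently
\begin{equation}\label{eq:w}
k^2+(\partial\chi)^2+\chi^2U+\chi^2(1-\chi)\lesssim w,\qquad w\lesssim U,\qquad w\lesssim-k\,\partial U .
\end{equation}

\begin{lemma}\label{lem:escape}
Consider a positive solution of \eqref{eq:lindblad} on $[t_0,t_1]\subset[1,\infty)$, with trace at most $1$ and finite second moments. Then
\[
\int_{t_0}^{t_1}\langle\Pi^2+w(Y)\rangle\frac{dt}t+\left|\langle\chi(Y)\rangle_{t_1}-\langle\chi(Y)\rangle_{t_0}\right|\lesssim\mathcal E(t_0)+\hbar(t_0)^2+N,
\]
where $N=\Gamma\int_{t_0}^{t_1}t^{2-2\alpha}dt$.
\end{lemma}

\begin{proof}
The quantity $\mathcal E$ is a combination of $\langle\hat H\rangle$, $\langle x^2\rangle$, $\langle xp+px\rangle$ and the trace. The energy and virial identities, which involve the singularity only through $V$ and $x\partial V=sV$, give
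\[
\mathcal E'=-\beta\langle\Pi^2\rangle+\Gamma t^3X^{-2}\,\Tr\rho .
\]
Hence $\sup\mathcal E+\int\langle\Pi^2\rangle\,dt/t\lesssim\mathcal E(t_0)+N$.

Let $O=\frac12(k(Y)\Pi+\Pi k(Y))$. The noise does not act on observables of degree at most one in the momentum, and $k$ vanishes near the singularity. So
\[
\langle O\rangle'=\langle\Pi\,\partial k(Y)\,\Pi\rangle-\tfrac14\hbar^2\langle\partial^3k(Y)\rangle-\langle(k\,\partial U)(Y)\rangle-\beta\langle O\rangle .
\]
The derivatives of $k$ are bounded, and $|\langle O\rangle|\lesssim\langle w(Y)\rangle^{1/2}\langle\Pi^2\rangle^{1/2}\lesssim\mathcal E$ by \eqref{eq:w}. Absorbing the last term by Young's inequality, we get
\[
c\,\langle w(Y)\rangle\leqslant\langle O\rangle'+C\langle\Pi^2\rangle+C\hbar^2
\]
for some $c>0$. Integration bounds $\int\langle w(Y)\rangle\,dt/t$. Finally,
\[
|\langle\chi(Y)\rangle'|=|{\rm Re}\langle\partial\chi(Y)\,\Pi\rangle|\lesssim\langle w(Y)+\Pi^2\rangle .\qedhere
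\]
\end{proof}

\subsection{A state that chooses its side}
\begin{proof}[Proof of Theorem \ref{th:sharp}]
Let $\phi(t)$ be the solution of the Schr\"odinger equation, without noise, that is at time $t_0$ a Gaussian state centred at $Y=1$, $\Pi=0$, with both variances $\hbar(t_0)/2$. Fix $t_0$ large. Lemma \ref{lem:escape} with $\Gamma=0$ gives $\langle\chi(Y)\rangle\geqslant\frac12$ for all $t\geqslant t_0$. It also gives times $t_n\to\infty$ along which $\langle\Pi^2+w(Y)\rangle\to0$. Define
\[
\phi_n=e^{it_n\hat H}\chi\big(x/X(t_n)\big)\phi(t_n).
\]
Then $\|\phi_n\|\leqslant1$ and $\langle\phi_n,\phi(0)\rangle\geqslant\frac12$. A subsequence converges weakly to some $\phi_\infty$ with $\|\phi_\infty\|\geqslant\frac12$. We take $\psi=\phi_\infty/\|\phi_\infty\|$.

Fix a physical time $t>0$, and suppose that $\Gamma=\gamma\eps^{-\kappa}\to0$. This holds in both cases of the theorem. For $\phi\in L^2(\R)$, evolve $|\phi\rangle\langle\phi|$ by \eqref{eq:lindblad} up to the reduced time $t/\tau$, and set
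\[
\mathcal N(\phi)=\limsup_{\eps\to0}\langle1-\chi(Y)\rangle^{1/2}.
\]
This is a seminorm bounded by $\|\phi\|$, so it is weakly lower semicontinuous.

For fixed $n$, the noisy evolution of $\phi_n$ at time $t_n$ converges in trace norm to the pure state $\chi(Y)\phi(t_n)$, because $\Gamma\to0$. By \eqref{eq:w}, both $\mathcal E$ and $\langle1-\chi(Y)\rangle$ for this pure state are $\lesssim\langle\Pi^2+w(Y)\rangle_{t_n}+\hbar(t_n)^2$, which tends to $0$ as $n\to\infty$. Apply Lemma \ref{lem:escape} from $t_n$ to $t/\tau$, and then let $n\to\infty$. Since $\tau^{2\alpha-3}=\eps^\kappa$, we obtain
\[
\limsup_{\eps\to0}\,(1-p^\eps(t))\leqslant\mathcal N(\psi)^2\lesssim\limsup_{\eps\to0}\ \gamma\int_\tau^tu^{2-2\alpha}du .
\]
If $s<\frac23$, then $\alpha<\frac32$ and the right side is $C\gamma t^{3-2\alpha}$, which proves (2). If $s>\frac23$, it is $C\limsup\gamma\eps^{-\kappa}=0$, so $p^\eps(t)\to1$.

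In the latter case $\|\Hus\rho_t^+-\Hus\rho_t^-\|_1\to2$. On the other hand, the Husimi function of a pure state is a Gaussian times the squared modulus of an entire function, so it is positive almost everywhere. Thus $\|\Hus\rho_0^+-\Hus\rho_0^-\|_1=2-2c$ with $c>0$, and by scaling $c$ does not depend on $\eps$. A Markov kernel cannot increase this distance. The triangle inequality completes the proof of (1).
\end{proof}

\section{Establishing the correspondence}\label{sec:correspondence}

Here $s>\frac23$. Until Section \ref{sec:conclusion}, potentials are regular and initial roots lie in $\hh^1$. The constants in the estimates depend on the potential only through \eqref{eq:hess}.

\subsection{Comparing two solutions}
\begin{lemma}\label{lem:compare}
\begin{enumerate}
\item Let $A_t,A'_t$ be the roots of two solutions of the same type, with potentials $V,V'$ such that $V-V'$ is Lipschitz. For a $C^2$ path $q$, put
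\[
\tilde A_t=T_{(q(t),\dot q(t))}A_t,\qquad U_t=V(\cdot-q(t))-V'-\ddot q(t)\cdot x .
\]
Then, for $t_1<t_2$,
\[
\|\tilde A_{t_2}-A'_{t_2}\|^2\leqslant\|\tilde A_{t_1}-A'_{t_1}\|^2+2\int_{t_1}^{t_2}\big|{\rm Im}\langle\tilde A_t,[U_t]_\theta A'_t\rangle\big|\,dt .
\]
\item Let $A_t,a_t$ be the roots of a quantum and a classical solution with the same potential $V$. Then
\[
\langle A_T,Ga_T\rangle\geqslant\langle A_0,Ga_0\rangle-\int_0^T|\langle A_t,Ra_t\rangle|\,dt,
\]
where $R=\frac12y\cdot\nabla_xG+[V]_1G-G[V]_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Starting at time $t'$, drive both roots by the same Brownian path:
\[
F_t=T_{(q(t),\dot q(t))}\U(t,t')A_{t'},\qquad F'_t=\U'(t,t')A'_{t'} .
\]
The common factor $T_{\zeta(t)}$ drops out of their overlap. The covariance rule then gives, path by path,
\[
\frac d{dt}\langle F_t,F'_t\rangle=-{\rm Im}\langle F_t,[U_t]_\theta F'_t\rangle .
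\]
By \eqref{eq:unravel} and concavity, $\langle\tilde A_{t''},A'_{t''}\rangle\geqslant\E\langle F_{t''},F'_{t''}\rangle$. Sum these inequalities over the intervals $[t',t'']$ of a partition of $[t_1,t_2]$.

It remains to let the mesh tend to $0$. Since $U_t$ is Lipschitz, the form $\langle F,[U_t]_\theta F'\rangle$ is bounded by a constant times both $|F|_1\|F'\|$ and $\|F\||F'|_1$. All the functions involved stay in a bounded subset of $\hh^1$. Moreover $\E\|\U(t,t')A_{t'}-A_t\|\to0$ as $t'\uparrow t$, and likewise for $A'$. Dominated convergence gives the claim.

(2) Argue in the same way, using that $G$ commutes with $T_{\zeta(t)}$ and that
\[
(-\nabla_x\cdot\nabla_y+[V]_1)\,G-G\,(-\nabla_x\cdot\nabla_y+[V]_0)=R .
\]
The passage to the limit is immediate, because $R$ is bounded on $\hh$ when $\nabla^2V$ is bounded.
\end{proof}

We will often use that ${\rm Im}\langle\tilde A,[U]_\theta\tilde A\rangle=0$ for real $U$. This implies
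\begin{equation}\label{eq:lip}
\big|{\rm Im}\langle\tilde A,[U]_\theta A'\rangle\big|\leqslant\|[U]_\theta\tilde A\|\,\|\tilde A-A'\|\leqslant{\rm Lip}(U)\,\|y\tilde A\|\,\|\tilde A-A'\| .
\end{equation}

\subsection{The rough part of the potential}
Define
\[
D_r(A)=\sup_{|h|\leqslant r}\|T_{(h,0)}A-A\|,\qquad\Omega_r(A)=\int_0^ru^{s-2}D_u(A)\,du .
\]
These quantities, like $\|yA\|$, are invariant under translations of $A$ and do not increase under $G$. The function $h\mapsto\|T_{(h,0)}A-A\|$ is subadditive. Hence it is at most $(1+|h|/r)D_r(A)$ for every $h$, and $D_r(A)^2$ is bounded by a constant times the mean of its square over $|h|\leqslant r$.

\begin{lemma}\label{lem:rough}
Let $0<r\leqslant2$, and let $W$ be any translate of $V-V_r$. For $\theta\in\{0,1\}$ and $A,A'\in\hh^1$,
\[
|\langle A,[W]_\theta A'\rangle|\lesssim\|yA\|\,\Omega_r(A')+\|yA'\|\,\Omega_r(A).
\]
\end{lemma}

\begin{proof}
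By translation invariance we may take $W=V-V_r=-\int_0^ru\,\Delta V_u\,du$. Let $n_v$ be the Gaussian density on $\R^d$ of covariance $v^2I$, with $v=u/\sqrt2$. Then $\nabla\Delta V_u=\nabla n_v*\Delta V_v$. Put $F=\bar AA'$. For fixed $y$ and any shift $e\in\R^d$, since $\int\nabla n_v=0$,
\[
\int\nabla\Delta V_u(x+e)F(x,y)\,dx=\iint\nabla n_v(h)\,\Delta V_v(x+e)\big(F(x+h,y)-F(x,y)\big)\,dh\,dx .
\]
The weight $|y|$ can be placed on either factor of $F$, so
\[
\iint|y|\,|F(x+h,y)-F(x,y)|\,dx\,dy\leqslant\left(1+\frac{|h|}u\right)\big(\|yA\|D_u(A')+\|yA'\|D_u(A)\big).
\]
Together with \eqref{eq:hess} and the definition of $[\,\cdot\,]_\theta$, this gives
\[
|\langle A,[\Delta V_u]_\theta A'\rangle|\lesssim u^{s-3}\big(\|yA\|D_u(A')+\|yA'\|D_u(A)\big).
\]
Multiply by $u$ and integrate.
\end{proof}

\subsection{Regularity in position}
The next lemma turns Fisher information in momentum into regularity in position. The bound does not depend on the length of the time interval. This is where $s>\frac23$ is needed.

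\begin{lemma}\label{lem:regularity}
Let $A_t$ be the root of a solution of either type, with $|A_0|_1\lesssim1$. For $0<r\leqslant2$,
\[
\|\Omega_r(A_t)\|_{L^2(0,T)}\lesssim(1+J^{1/2})\,r^{\frac{3s}2-1}.
\]
\end{lemma}

\begin{proof}
Let
\[
\mathcal D=\sup_{0<|h|\leqslant1}|h|^{-s/2}\left(\int_0^T\|T_{(h,0)}A_t-A_t\|^2dt\right)^{1/2}.
\]
This is finite because $A_t$ is bounded in $\hh^1$. We have $\|D_u(A_t)\|_{L^2(0,T)}\lesssim\mathcal Du^{s/2}$ for $u\leqslant2$. As $\frac{3s}2-2>-1$, Minkowski's inequality gives
\begin{equation}\label{eq:Omega}
\|\Omega_r(A_t)\|_{L^2(0,T)}\lesssim\mathcal D\,r^{\frac{3s}2-1}.
\end{equation}
It remains to prove that $\mathcal D\lesssim1+J^{1/2}$.

Fix $h$ with $r=|h|\leqslant1$, and put $\lambda=r^{1-s/2}$. Let $I\subset[0,T]$ be an interval of length at most $\lambda$ with left endpoint $t_0$, and let $q$ be an affine path with $|q|\leqslant r$ on $I$. Apply Lemma \ref{lem:compare}(1) with $A'=A$. With $W=V-V_r$,
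\[
U_t=\big(V_r(\cdot-q(t))-V_r\big)+W(\cdot-q(t))-W .
\]
The first term has Lipschitz constant $\lesssim r^{s-1}$, and we treat it by \eqref{eq:lip}. We treat the other two by Lemma \ref{lem:rough}. After absorbing the factor $\|\tilde A-A\|$ by Young's inequality, we obtain
\begin{equation}\label{eq:window}
\sup_I\|\tilde A_t-A_t\|^2\lesssim\|\tilde A_{t_0}-A_{t_0}\|^2+r^{2s-2}\lambda\int_I\|yA_t\|^2dt+\int_I\|yA_t\|\,\Omega_r(A_t)\,dt .
\end{equation}

First take $I=[t_0,t_0+\lambda]$ and $q(t)=(t-t_0)h/\lambda$, so that $|\dot q|=r^{s/2}$. At time $t_0$, $\tilde A$ is a translate of $A$ in momentum only. At time $t_0+\lambda$, it differs from $T_{(h,0)}A$ by the same momentum translation. Each of these translations changes the root by at most $r^{s/2}\|yA\|$, evaluated at the corresponding time. Integrate \eqref{eq:window} over $t_0\in[0,T-\lambda]$, and use \eqref{eq:Omega} and the identities
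\[
r^{2s-2}\lambda^2=r^s=\lambda\,r^{\frac{3s}2-1}.
\]
This gives
\[
\int_\lambda^T\|T_{(h,0)}A_t-A_t\|^2dt\lesssim r^s\big(J+J^{1/2}\mathcal D\big).
\]

For the remaining times take $I=[0,\min(\lambda,T)]$ and $q\equiv h$. The first term of \eqref{eq:window} is now $\lesssim r^2$. Multiplying by $\lambda$, we bound the integral over $I$ by $Cr^s(1+J+J^{1/2}\mathcal D)$. Altogether $\mathcal D^2\lesssim1+J+J^{1/2}\mathcal D$, which is the required bound.
\end{proof}

\subsection{Forgetting a translation of the initial state}
\begin{lemma}\label{lem:forget}
Let $\rho_t,\rho'_t$ be solutions of the same type and with the same potential, such that $\rho'_0=T_z\rho_0$. Let $J$ bound the Fisher integrals of both on $[0,1]$. In the classical case, assume that $|A_0|_1\lesssim1$. Then, for $t\geqslant1$,
\[
\|\rho_t-\rho'_t\|_1\lesssim(1+|z|)J^{1/2}+J^{1/4}.
\]
\end{lemma}

\begin{proof}
By contraction it suffices to take $t=1$. Let $q$ be the cubic polynomial with $(q,\dot q)(0)=z$ and $(q,\dot q)(1)=0$. In Lemma \ref{lem:compare}(1), we then have $\tilde A_0=A'_0$ and $\tilde A_1=A_1$. With $W=V-V_1$,
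\[
U_t=\big(V_1(\cdot-q)-V_1-\ddot q\cdot x\big)+W(\cdot-q)-W ,
\]
and the first term has Lipschitz constant $\lesssim|z|$. Put $\mathsf d=\sup_{[0,1]}\|\tilde A_t-A'_t\|$.

In the classical case, \eqref{eq:lip} and Lemmata \ref{lem:rough} and \ref{lem:regularity} give
\[
\mathsf d^2\lesssim|z|J^{1/2}\,\mathsf d+J^{1/2}(1+J^{1/2}).
\]

In the quantum case no regularity of the initial state is needed. Indeed, \eqref{eq:hess} implies $\|\nabla\Delta V_u\|_\infty\lesssim u^{s-3}$, and so
\[
|[W]_1|\lesssim\int_0^1u^{s-1}\min\left(1,\frac{|y|}u\right)du\lesssim|y|^{1/2}.
\]
Therefore $\|[U_t]_1\tilde A_t\|\lesssim|z|\,\|yA_t\|+\|yA_t\|^{1/2}$. The first inequality in \eqref{eq:lip} gives $\mathsf d\lesssim|z|J^{1/2}+J^{1/4}$.

In both cases we conclude by Lemma \ref{lem:roots}(2).
\end{proof}

We will use an averaged form of this lemma. Suppose that $\rho_0$ also satisfies the hypotheses of Lemma \ref{lem:entropy}, and that $\eta=\Lambda/\Gamma\leqslant1$, with $\Lambda$ taken at any physical time $\geqslant\tau$. Let $1\leqslant M\leqslant\eta^{-1/4}$, so that $\log(2+M)\lesssim\Lambda$. By Lemma \ref{lem:entropy}, we may take $J\lesssim\eta\log(2+|z|/M)$. Let $\bar\rho_0$ be the average of $T_z\rho_0$ under a centred Gaussian of covariance $\lesssim M^2I$. Linearity gives
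\begin{equation}\label{eq:forget}
\|\rho_t-\bar\rho_t\|_1\lesssim M\eta^{1/2}+\eta^{1/4}\lesssim\eta^{1/4}\qquad(t\geqslant1).
\end{equation}

\subsection{The quantum solution against the classical one}
\begin{lemma}\label{lem:mixed}
Let $A_t,a_t$ be the roots of a quantum and a classical solution with the same potential, with $|A_0|_1+|a_0|_1\lesssim1$. Let $J$ bound both Fisher integrals on $[0,T]$. Then
\[
\langle A_T,Ga_T\rangle\geqslant\langle A_0,Ga_0\rangle-C(J^{1/2}+J).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:compare}(2), Lemma \ref{lem:regularity} and the Cauchy--Schwarz inequality in time, it suffices to show that
\begin{equation}\label{eq:R}
|\langle A,Ra\rangle|\lesssim\big(\|yA\|+\|ya\|\big)\big(\|yA\|+\|ya\|+\Omega_2(A)+\Omega_2(a)\big).
\end{equation}
Note that $D_1\lesssim\Omega_2$. Let $n(x)=\pi^{-d/2}e^{-|x|^2}$ be the kernel of $e^{\Delta_x/4}$, and let $r=\sqrt{3/2}$, so that $n*V_1=V_r$. Split
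\[
R=\tfrac12y\cdot\nabla_xG+[V-V_1]_1G-G[V-V_r]_0+\big([V_1]_1G-G[V_r]_0\big).
\]

\emph{The kinetic term.} Since $\int\nabla n=0$, we have $\|\nabla_xGa\|\lesssim D_1(a)$. The contribution of this term is thus $\lesssim\|yA\|D_1(a)$.

\emph{The rough terms.} Apply Lemma \ref{lem:rough} to the pairs $(A,Ga)$ and $(GA,a)$.

\emph{The smooth term.} Its contribution is
\[
\iiint e^{-|y|^2/4}n(x-x')\big([V_1]_1(x,y)-y\cdot\nabla V_r(x')\big)\overline{A(x,y)}\,a(x',y)\,dx\,dx'\,dy .
\]
By \eqref{eq:hess}, $[V_1]_1=y\cdot\nabla V_1(x)+O(|y|^2)$, and the remainder contributes $\lesssim\|yA\|\|ya\|$. We are left with the factor $y\cdot(\nabla V_1(x)-\nabla V_r(x'))$, which is $O(|y|(1+|x-x'|))$. By the choice of $r$,
\[
\int n(x-x')\big(\nabla V_1(x)-\nabla V_r(x')\big)\,dx=0 .
\]
We may therefore replace $A(x,y)$ by $A(x,y)-A(x',y)$. The integral is then $\lesssim D_1(A)\|ya\|$. This proves \eqref{eq:R}.
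\end{proof}

\subsection{Removing the regularisation}\label{sec:conclusion}
\begin{proof}[Proof of Proposition \ref{prop:classical}]
Fix $\gamma$ and $t$, and let $z$ range over a compact set. In this proof, constants may depend on these data but not on $\delta$. The parameter $\eps$ is auxiliary, and is taken small enough that $\tau\leqslant t$.

In physical units, let $f^\eps_z$ be the Gaussian density centred at $z$, with variance $\ell^2$ in position and $\sigma^2$ in momentum. In the reduced units attached to $\eps$, the density $f_z^{\eps/2}$ is bounded and its root has $|a|_1\lesssim1$. Moreover, $f^\eps_z$ is a Gaussian average of its translates, with covariance at most $I$. By \eqref{eq:forget},
\[
\|P^\delta_tf^\eps_z-P^\delta_tf^{\eps/2}_z\|_1\lesssim(\eps^\kappa|\log\eps|)^{1/4}.
\]
Since $\kappa>0$, these bounds are summable along $2^{-j}\eps$. For fixed $\delta$, $P_t^\delta f_z^\eps$ converges weakly to $P_t^\delta(z,\cdot)$ as $\eps\to0$. Hence
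\begin{equation}\label{eq:dirac}
\|P^\delta_tf^\eps_z-P_t^\delta(z,\cdot)\|_1\lesssim\eps^{\kappa/5}.
\end{equation}

Now fix $\eps$ and take $\delta<\delta'\leqslant\ell$. In reduced units, $V_\delta-V_{\delta'}=V_\delta-(V_\delta)_r$ with $r\leqslant\delta'/\ell$. Apply Lemma \ref{lem:compare}(1) with $q=0$, followed by Lemmata \ref{lem:rough}, \ref{lem:regularity} and \ref{lem:entropy}. This gives
\[
\|P_t^\delta f_z^\eps-P_t^{\delta'}f_z^\eps\|_1^2\leqslant C_\eps\,(\delta'/\ell)^{\frac{3s}2-1}.
\]
Together with \eqref{eq:dirac}, this shows that $P_t^\delta(z,\cdot)$ is Cauchy in total variation, locally uniformly in $z$. The map $z\mapsto P_t^\delta f_z^\eps$ is continuous with values in $L^1$, so by \eqref{eq:dirac} the limit has the same property. By dominated convergence, $\|P_t^\delta\mu-P_t\mu\|_1\to0$ for every probability measure $\mu$, and the semigroup law passes to the limit.

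Finally, suppose that $\nabla V$ has at most linear growth. By Girsanov's theorem, \eqref{eq:langevin} has a unique weak solution, and $X_u$ has a density for $u>0$. The relative entropy of its law on $[0,t]$ with respect to the law for $V_\delta$ is
\[
\frac1{4\gamma}\,\E\int_0^t|\nabla V-\nabla V_\delta|^2(X_u)\,du .
\]
This tends to $0$ by dominated convergence, which identifies the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
It suffices to treat regular potentials. Indeed, we may then apply the result to $V_\delta$ and let $\delta\to0$, since both solutions converge for $\|\cdot\|_1$. We may also assume that $\eta=\Lambda/\Gamma\leqslant1$, because the left side of \eqref{eq:main} is at most $4$. Let $T=t/\tau\geqslant1$ and $M=\eta^{-1/4}$, and work in reduced units.

Let $\bar f_0$ be the convolution of $f_0=\Hus\rho_0$ with the centred Gaussian of covariance $M^2I$, and put $\bar\rho_0=\op(\bar f_0)$. Each of $\Hus$ and $\op$ convolves Wigner functions with a Gaussian of covariance $\frac12I$. So $\bar\rho_0$ is the average of $T_z\rho_0$ under the centred Gaussian of covariance $(M^2+1)I$. The density $f_0$ is bounded by $1$, and its root has $|a_0|_1\lesssim1$ by Lemma \ref{lem:roots}(4). Thus \eqref{eq:forget} applies to both solutions:
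\begin{equation}\label{eq:smoothing}
\|\rho_T-\bar\rho_T\|_1+\|f_T-\bar f_T\|_1\lesssim\eta^{1/4}.
\end{equation}

Let $\bar A,\bar a$ be the roots of $\bar\rho,\bar f$. Lemma \ref{lem:roots}(3) and (4) give
\[
|\bar A_0|_1+|\bar a_0|_1\lesssim M^{-1},\qquad1-\langle\bar A_0,G\bar a_0\rangle\lesssim M^{-2}=\eta^{1/2}.
\]
Since $\log(2+M)\lesssim\Lambda$, Lemma \ref{lem:entropy} bounds both Fisher integrals on $[0,T]$ by $C\eta$. Lemma \ref{lem:mixed} now yields $1-\langle\bar A_T,G\bar a_T\rangle\lesssim\eta^{1/2}$. By Lemma \ref{lem:roots}(3),
\[
\|\bar\rho_T-\op(\bar f_T)\|_1+\|\Hus\bar\rho_T-\bar f_T\|_1\lesssim\eta^{1/4}.
\]
Combining this with \eqref{eq:smoothing} proves \eqref{eq:main}, as $\eta=\eps^\kappa\Lambda/\gamma$.
\end{proof}

\section{Application to the selection problem and an example}\label{sec:applications}

We return to physical units. We will use that, for fixed $\gamma$ and $t>0$,
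\begin{equation}\label{eq:feller}
\mu_n\to\mu\ \text{narrowly}\quad\Longrightarrow\quad\|P_t\mu_n-P_t\mu\|_1\to0 .
\end{equation}
To see this, realise $\mu_n$ and $\mu$ as the laws of random points $z_n\to z$, and use the continuity in Proposition \ref{prop:classical}.

\subsection{Fixed noise}
\begin{proof}[Proof of Theorem \ref{th:selection}]
The Husimi functions $\Hus\rho_0^\eps$ converge narrowly to $\mu_0$. By \eqref{eq:feller}, it suffices to prove that $\|\Hus\rho_t^\eps-P_t\Hus\rho_0^\eps\|_1\to0$. When the second moments are bounded, this follows from Theorem \ref{th:main}.

In general, let $\chi\in C_0^\infty(\R^d)$ equal $1$ near $0$, and set $Q_R=\chi(x/R)\chi(-i\eps\nabla/R)$. The operators $Q_R\rho_0^\eps Q_R^*$ have second moments $O(R^2)$. Since $\mu_0$ is a probability measure,
\[
\lim_{R\to\infty}\limsup_{\eps\to0}\|\rho_0^\eps-Q_R\rho_0^\eps Q_R^*\|_1=0 .
\]
Both evolutions are linear contractions, so the general case follows.
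\end{proof}

\subsection{The cone $V=-|x|$}
\begin{proof}[Proof of Theorem \ref{th:example}]
By Theorem \ref{th:main}, it suffices to find the narrow limit of $P_t\Hus\rho_0^\eps$. The change of variables $(x,\xi,t)=(\gamma^2x',\gamma\xi',\gamma t')$ turns \eqref{eq:langevin} into
\[
dX=\Xi\,dt,\qquad d\Xi={\rm sign}(X)\,dt+\sqrt2\,dB .
\]
We have $\ell=\eps^{2/3}=o(\gamma^2)$ and $\sigma=\eps^{1/3}=o(\gamma)$, so in the new variables the initial law tends to $\delta_{(0,0)}$. By \eqref{eq:feller} at time $1$ and contraction afterwards, we may start the process exactly at the origin. We need its behaviour at the time $t/\gamma\to\infty$.

We claim that $X$ almost surely has a constant sign after some time. From the quadrant $\{x>0,\ \xi<0\}$, the process reaches $\{x\xi=0\}$ almost surely, because $\Xi$ has drift $+1$ there. From any point with $x,\xi\geqslant0$ we have
\[
\Xi_1\geqslant-1+\sqrt2B_1,\qquad X_1\geqslant-\tfrac12+\sqrt2\int_0^1B .
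\]
So, with a probability bounded below, the process is in $\{x>0,\ \xi\geqslant1\}$ one unit of time later. From there $X$ increases forever on the event that $u+\sqrt2B_u>-1$ for all $u$, which has positive probability. The other two quadrants are symmetric. Each failed attempt ends at a finite stopping time, and the strong Markov property proves the claim.

Since $B_u/u\to0$, it follows that $(X_u/u^2,\Xi_u/u)$ converges almost surely to $(\frac12,1)$ or to $(-\frac12,-1)$. By symmetry, each limit has probability $\frac12$. Undoing the change of variables gives the stated measure.
\end{proof}

\end{document}
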